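\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathfrak{A}_5}

\begin{document}
\title{Homology cobordism classes of isospectral hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homology cobordism invariants of a hyperbolic homology sphere can be recovered from its spectral geometry. We show that two classes in the three-dimensional homology cobordism group are represented by hyperbolic manifolds with the same Hodge and Dirac spectra if and only if their Rokhlin invariants agree. The representatives we construct are commensurable, and share their volume, injectivity radius and complex length spectrum. In particular, the Fr\o yshov invariants of two isospectral hyperbolic homology spheres can be any two integers.
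\end{abstract}

\maketitle

\section*{Introduction}
The oldest invariant of the group $\Theta_3$ of oriented integral homology three-spheres up to smooth homology cobordism is the Rokhlin homomorphism
\begin{equation*}
\mu:\Theta_3\rightarrow\ZZ/2\ZZ .
\end{equation*}
Gauge theory has shown that its kernel is very large \cite{Fur}, \cite{DHST}, and has supplied many finer invariants, such as the Fr\o yshov invariant $h$ \cite{KM} and Manolescu's $\alpha,\beta,\gamma$ \cite{Man}. Every class in $\Theta_3$ contains a hyperbolic manifold \cite{Mye}, whose metric is canonical by Mostow rigidity. Lin \cite[Question 1]{Lin} asked how the invariants of this metric are related to the class, and Lin and Lipnowski \cite[Question 2]{LL2} asked whether $h$ can be computed from them.

Much of the progress on these questions has come through spectral theory. Lin and Lipnowski \cite{LL}, \cite{LL2} proved that if the first eigenvalue $\lambda_1^*$ of the Hodge Laplacian on coexact $1$-forms exceeds $2$, then
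\begin{equation}\label{LLformula}
h=-\frac{\eta_{\mathrm{sign}}}{8}-\frac{\eta_{\mathrm{Dir}}}{2},
\end{equation}
where the eta invariants can be computed from closed geodesics by the trace formula. Without this hypothesis, Lin \cite{Lin} bounded $|h|$ and $\alpha-\gamma$ explicitly in terms of the volume, the injectivity radius and $\lambda_1^*$. By a different method, Mares, Nozaki and Taniguchi \cite{MNT} recently found a hyperbolic homology sphere that minimizes simplicial volume in its class. These results show that geometry constrains the class, and they suggest the following question.

\begin{question}\label{quest}
Which homology cobordism invariants of a hyperbolic homology sphere are determined by the spectra of its natural operators and by the complex lengths of its closed geodesics?
\end{question}

It follows from the Atiyah--Patodi--Singer index theorem that $\mu$ is such an invariant. In this paper we show that it is the only one.

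\begin{defn}
Two oriented Riemannian homology spheres are \emph{isospectral} if they have the same spectra, with multiplicities, for the Hodge Laplacian in every degree, for the operator $\ast d$ on coexact $1$-forms, and for the Dirac operator. Two oriented hyperbolic homology spheres form a \emph{Sunada pair} if they are finite covers of one closed oriented hyperbolic manifold $B$, compatibly with the orientations, and the two permutation representations of $\pi_1(B)$ are isomorphic over $\mathbb{C}$.
\end{defn}

The members of a Sunada pair are isospectral and commensurable. They have the same volume, injectivity radius, $\lambda_1^*$ and eta invariants. They also have the same complex length spectrum, even when the spin structure is used to record holonomies modulo $4\pi$ as in \cite{LL2}. Our main result is the following.

\begin{thm}\label{mainthm}
For oriented integral homology spheres $Y_1$ and $Y_2$, the following are equivalent:
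\begin{enumerate}
\item $\mu(Y_1)=\mu(Y_2)$;
\item there is a Sunada pair of hyperbolic homology spheres $N_1,N_2$ such that $[N_1]=[Y_1]$ and $[N_2]=[Y_2]$ in $\Theta_3$;
\item the classes $[Y_1]$ and $[Y_2]$ are represented by isospectral Riemannian homology spheres.
\end{enumerate}
In (2), the two covers can always be taken to have degree $11$.
\end{thm}

This gives a complete answer to Question \ref{quest}.

\begin{cor}\label{audible}
A function on $\Theta_3$, with values in any set, agrees on the two members of every Sunada pair if and only if it factors through $\mu$.
\end{cor}

For instance, every class in $\ker\mu$ contains a hyperbolic manifold isospectral to one that bounds a homology ball. Applying this to the example of \cite{MNT}, which is $1/2$-surgery on a knot and so has $\mu=0$, we find a Sunada pair in which one member bounds a homology ball and the other is not homology cobordant to any connected sum of graph homology spheres. For the Fr\o yshov invariant there is no constraint at all.

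\begin{cor}\label{froy}
For any two integers $m_1,m_2$, there is a Sunada pair of hyperbolic homology spheres with $h(N_1)=m_1$ and $h(N_2)=m_2$.
\end{cor}

Thus no expression involving only eigenvalues, volume and complex lengths can extend (\ref{LLformula}) to all hyperbolic homology spheres, even up to a bounded error. Nor do these data determine monopole Floer homology as an absolutely graded module.

\begin{remark}
There is no conflict with the inequalities of \cite{Lin}. Each of $N_1$ and $N_2$ depends on both of the prescribed classes, and their common geometry must become complicated when either class does.
\end{remark}

Isospectral hyperbolic three-manifolds go back to Vign\'eras \cite{Vig} and, using the method of Sunada \cite{Sun}, to Reid \cite{Rei}. The closest precedents of Theorem \ref{mainthm} concern classical invariants: isospectral hyperbolic three-manifolds can have different torsion in homology, by Bartel and Page \cite{BP1}, and different rational cohomology rings, by Tenie \cite{Ten}. The finite group we use, $\mathrm{PSL}_2(\FF_{11})$, was applied to cusped manifolds by Garoufalidis and Reid \cite{GR}. Our setting requires two further kinds of control, since both covers must have trivial first homology and their smooth homology cobordism classes must be known exactly.

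\vspace{0.3cm}
\textbf{Strategy of the proof. }The group $G=\mathrm{PSL}_2(\FF_{11})$ has two inequivalent actions on eleven elements with the same character. A homomorphism $\pi_1(B)\rightarrow G$ therefore gives two isospectral covers $B_1,B_2$ of a three-manifold $B$. There are three main steps.
\begin{enumerate}
\item We find a $B$ for which both covers are homology spheres. It is the boundary of a homology ball with fundamental group $\mathrm{SL}_2(\FF_{11})$, whose $2$-handles are clasped so that both covering spaces have unimodular intersection form.
\item We insert in $B$ a submanifold, called a trap, which is homology cobordant to a handlebody and which has exactly one homeomorphic lift to $B_1\sqcup B_2$. In that lift, certain loops with non-trivial monodromy bound discs after a homology cobordism.
\item Given $Z$ with $\mu(Z)=0$, we place a surgery diagram for $Z$ next to the trap and drag parts of it around these loops. In the distinguished lift the surgery still adds $[Z]$. In the other twenty-one sheets the dragging disentangles half of the components, and the surgery becomes a homology cobordism.
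\end{enumerate}
In this way we can add any element of $\ker\mu$ to the class of one cover while keeping the class of the other. At the end we make $B$ hyperbolic by a theorem of Auckly, Kim, Melvin and Ruberman \cite{AKMR}. The argument uses no Floer theory and no computer calculation.

\vspace{0.3cm}
\textbf{Other coefficients. }The Brieskorn sphere $\Sigma(2,3,7)$ has $\mu=1$ and bounds a rational homology ball \cite{FS}. For rational homology cobordism the one remaining obstruction therefore disappears.

\begin{cor}\label{rational}
Any two oriented integral homology spheres are rationally homology cobordant, respectively, to the two members of a Sunada pair of hyperbolic integral homology spheres.
\end{cor}

\vspace{0.3cm}
\textbf{Structure of the paper. }Section \ref{background} recalls Sunada's method and the spectral formula for $\mu$. Section \ref{lattices} contains the integral representation theory of $G$ needed for step (1), which is carried out in Section \ref{seed}. Traps are built in Section \ref{traps} and put to use in Section \ref{change}. The results stated above are proved in Section \ref{conclusion}.

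\vspace{0.5cm}
\section{Some background in spectral geometry}\label{background}

All manifolds and cobordisms are smooth and oriented, and homology has integer coefficients unless others are indicated.

\vspace{0.3cm}
\textit{Sunada's method.} We use the following form of the main result of \cite{Sun}.

\begin{prop}\label{sunada}
Let $N_1,N_2$ be homology spheres that are finite Riemannian covers of a closed oriented three-manifold $B$, with isomorphic complex permutation representations. Then $N_1$ and $N_2$ are isospectral. If $B$ is hyperbolic, they also have the same volume and the same complex length spectrum, with holonomies taken modulo $4\pi$.
\end{prop}
\begin{proof}
A spin structure on $B$ pulls back to the unique one on $N_i$. Each of our operators on $N_i$ is then the corresponding operator on $B$, twisted by the flat bundle of the permutation representation. The two flat bundles are isomorphic, so the spectra agree. The primitive closed geodesics of $N_i$ that cover a given primitive closed geodesic of $B$ exactly $k$ times correspond to the $k$-cycles of its monodromy. The degree of the cover and the cycle type of each element are determined by the permutation character.
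\end{proof}

\textit{The Rokhlin invariant.} The next fact is a well-known consequence of \cite{APS}.

\begin{prop}\label{rokhlin}
Isospectral homology spheres have the same Rokhlin invariant.
\end{prop}
\begin{proof}
Let $X$ be a compact spin four-manifold with boundary $N$, with a metric that is a product near the boundary. Let $k$ be the complex dimension of the space of harmonic spinors on $N$. In the conventions of \cite{APS},
\begin{equation*}
\sigma(X)=\frac13\int_Xp_1-\eta_{\mathrm{sign}},\qquad
\mathrm{ind}_{\mathbb C}D^+=-\frac1{24}\int_Xp_1-\frac{\eta_{\mathrm{Dir}}+k}{2},
\end{equation*}
where $\eta_{\mathrm{sign}}$ depends only on the spectrum of $\ast d$ on coexact $1$-forms. The index is even, because the operator and its boundary condition are quaternionic linear. Hence
\begin{equation*}
\mu(N)\equiv\frac{\sigma(X)}{8}\equiv-\frac{\eta_{\mathrm{sign}}}{8}-\frac{\eta_{\mathrm{Dir}}+k}{2}\pmod 2 .\qedhere
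\end{equation*}
\end{proof}

\textit{The Paley biplane.} Let $\Omega_1=\FF_{11}$, let $Q=\{1,3,4,5,9\}$ be the set of non-zero squares, and let $\Omega_2$ be the set of the eleven translates of $Q$. We call the elements of $\Omega_1$ points and those of $\Omega_2$ blocks. Every point lies in five blocks, two distinct points lie in exactly two common blocks, and two distinct blocks meet in exactly two points. The automorphism group of this configuration is
\begin{equation*}
G\cong\mathrm{PSL}_2(\FF_{11}),\qquad |G|=660,
\end{equation*}
and it contains the maps $t\mapsto at+b$ with $a\in Q$ and $b\in\FF_{11}$. We will use the following classical facts, see \cite{Atlas}.
\begin{itemize}
\item $G$ acts doubly transitively on each $\Omega_i$, with stabilizers isomorphic to the alternating group $\Alt$.
\item Point stabilizers are not conjugate to block stabilizers. Consequently, the stabilizer of an element of $\Omega_1\sqcup\Omega_2$ fixes no other element of $\Omega_1\sqcup\Omega_2$.
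\item An element of order three is conjugate to its inverse and fixes exactly two points.
\end{itemize}
Let $T:\ZZ\Omega_2\rightarrow\ZZ\Omega_1$ be the equivariant map sending a block to the sum of its points. If $J$ is the matrix with all entries equal to one, then
\begin{equation}\label{incidence}
T^{t}T=3I+2J,\qquad TT^{t}=3I+2J .
\end{equation}
In particular $T$ is an isomorphism over $\mathbb{Q}$.

\begin{defn}
A \emph{marked manifold} is a closed connected oriented three-manifold $B$ with a homomorphism $\varphi:\pi_1(B)\rightarrow G$. We denote by $B_i$ the associated cover with fiber $\Omega_i$; our convention is that the lift of a loop $\gamma$ starting at $t$ ends at $\varphi(\gamma)t$. The marked manifold is \emph{good} if $B_1$ and $B_2$ are both homology spheres.
\end{defn}

Applying Propositions \ref{sunada} and \ref{rokhlin} to any metric on $B$, we see that
\begin{equation}\label{samemu}
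\mu(B_1)=\mu(B_2)\quad\text{for every good marked manifold.}
\end{equation}

\vspace{0.5cm}
\section{Invariant lattices and bilinear forms}\label{lattices}

Give $\ZZ\Omega_i$ its standard inner product $\langle\cdot,\cdot\rangle$, and let $A_i\subset\ZZ\Omega_i$ consist of the vectors whose coordinates sum to zero. This lattice has rank $10$ and discriminant $11$. The maps $T$ and $T^t$ preserve the condition that the sum is zero. Set
\begin{equation*}
A=A_1,\qquad A'=TA_2 .
\end{equation*}
By (\ref{incidence}) we have
\begin{equation}\label{scale}
3A\subset A'\subset A,\qquad\langle Tu,Tv\rangle=3\langle u,v\rangle\quad\text{for }u,v\in A_2 .
\end{equation}
Comparing discriminants gives $[A:A']=3^5$. Thus $W=A/A'$ and $W'=A'/3A$ are five-dimensional representations of $G$ over $\FF_3$.

For a prime $p$, let $S_p$ be the quotient of $A/pA$ by the radical of the inner product. The radical is zero if $p\neq11$, and is the line of constant vectors if $p=11$. The structure of these modules is known \cite{Mor}, but the proof is short and we include it.

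\begin{lemma}\label{irred}
For $p\neq3$ the module $S_p$ is absolutely irreducible. The modules $W$ and $W'$ are absolutely irreducible and not isomorphic. Neither $A/3A$ nor $A'/3A'$ is semisimple.
\end{lemma}
\begin{proof}
Let $k$ be an algebraic closure of $\FF_p$, and suppose first that $p\neq11$. Under the group of translations, $A\otimes k$ is the sum of the ten non-trivial characters. Multiplication by $Q$ permutes these in two orbits of five, and duality exchanges the orbits because $-1\notin Q$. As $A\otimes k$ is self-dual, it is either irreducible, or has exactly two composition factors $V$ and $V^*$, of dimension five and not isomorphic. For $p=3$ we are in the second case, which proves the assertion about $W$ and $W'$.

For $p\neq3,11$, take $g\in G$ of order three and a primitive cube root of unity $\omega\in k$. As $g$ has three $3$-cycles on $\Omega_1$, the eigenvalue $\omega$ has multiplicity three on $A\otimes k$. As $g$ is conjugate to $g^{-1}$, this eigenvalue would have the same multiplicity on $V$ and on $V^*$. Since three is odd, the second case cannot occur.

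Now let $p=11$, and view $k\Omega_1$ as the space of functions on $\FF_{11}$. A non-trivial translation acts as a single Jordan block, and its non-zero invariant subspaces are the spaces $P_d$ of polynomials of degree at most $d$, for $0\leq d\leq10$. We have $S_{11}\otimes k=P_9/P_0$ and $P_d^{\perp}=P_{9-d}$. If $S_{11}\otimes k$ were reducible, $G$ would therefore preserve some $P_d$ with $1\leq d\leq4$. Write an element of $G$ as a polynomial function $f:\FF_{11}\rightarrow\FF_{11}$ of degree $e\le 10$. The pointwise powers $f^j$ lie in $P_d$ for $j\leq d$, and in particular $e\leq d$. If $e\geq2$, the least $j$ with $je>d$ satisfies $j\leq d$ and $je\leq 8$, so that $f^j\notin P_d$, a contradiction. Hence all elements of $G$ would be affine, which is impossible because there are only $110$ affine permutations.

Finally, $\FF_3\Omega_i$ is the direct sum of the constants and $A_i/3A_i$, and its endomorphism algebra is two-dimensional by double transitivity. So $A_i/3A_i$ is indecomposable. Both $A/3A$ and $A'/3A'\cong A_2/3A_2$ have the two composition factors $W$ and $W'$, so they are not semisimple.
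\end{proof}

For $g\in G$, consider the bilinear form $\theta_g(u,v)=\langle u,gv\rangle$ on $A$. By (\ref{scale}), its values on $A'\times A'$ are divisible by $3$. The next lemma describes the span of these forms at each prime. We write $\ZZ_3$ for the $3$-adic integers, and bilinear forms are not assumed to be symmetric.

\begin{lemma}\label{span}
\begin{enumerate}
\item For $p\neq3$, the $\theta_g$ span the space of all bilinear forms on $S_p$.
\item Every $\ZZ_3$-valued bilinear form on $A$ that is divisible by $3$ on $A'\times A'$ is a $\ZZ_3$-linear combination of the $\theta_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inner product is non-degenerate on $S_p$, and $G$ spans $\End(S_p)$ by Lemma \ref{irred} and Burnside's theorem. This proves (1).

For (2), tensor everything with $\ZZ_3$. The inner product on $A$ becomes unimodular, so any bilinear form is $\langle u,fv\rangle$ for a unique $f\in\End(A)$. The subspace $W'\subset A/3A$ is isotropic of half the dimension, hence equal to its orthogonal complement. The divisibility condition therefore says that $f$ lies in
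\begin{equation*}
\mathcal{H}=\{f\in\End(A):fA'\subset A'\}=\left\{\begin{bmatrix}a&3b\\c&d\end{bmatrix}:a,b,c,d\in M_5(\ZZ_3)\right\},
\end{equation*}
where we use a basis adapted to $A'\subset A$. By Nakayama's lemma, it suffices to show that the image $\mathcal{A}$ of $\ZZ_3G$ in $\mathcal{H}/3\mathcal{H}$ is everything.

Under left and right multiplication by $G$, the module $\mathcal{H}/3\mathcal{H}$ has four composition factors, corresponding to $a,d,c,b$:
\begin{equation*}
\End(W),\qquad\End(W'),\qquad\Hom(W,W'),\qquad\Hom(W',W).
\end{equation*}
By Lemma \ref{irred} they are irreducible and pairwise non-isomorphic, so it is enough to see that each occurs in the submodule $\mathcal{A}$. The first two do, as $\mathcal{A}$ surjects onto $\End(W)\times\End(W')$ by the density theorem. Consider the image of $\mathcal{A}$ in $\End(A/3A)$. If it met $\Hom(W,W')$ trivially, it would be isomorphic to the semisimple algebra $\End(W)\times\End(W')$, and $A/3A$ would be semisimple. So the third factor occurs. The same argument for $A'/3A'$ gives the fourth.
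\end{proof}

\vspace{0.5cm}
\section{A first pair of isospectral homology spheres}\label{seed}

In this section we construct a good marked manifold. Equivariant surgery was used to prescribe the rational homology of covers in \cite{CL} and \cite{BP2}; the results of the previous section allow us to work over the integers.

By a theorem of Campbell and Robertson \cite{CR}, the perfect group $\mathrm{SL}_2(\FF_{11})$ has a presentation with two generators and two relations. Let $X$ be an oriented four-dimensional handlebody with one $0$-handle, two $1$-handles and two $2$-handles that realizes this presentation. Then $X$ is a homology ball. The projection $\pi_1(X)\rightarrow G$ defines two covers $X_1,X_2$ of degree $11$. The group $\pi_1(X_i)$ is a central extension of $\Alt$ by $\ZZ/2\ZZ$, and it does not split because $\mathrm{SL}_2(\FF_{11})$ has only one involution. It is therefore perfect, and
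\begin{equation*}
H_1(X_i)=0 .
\end{equation*}
The cellular chain complex of $X_i$ has the form $(\ZZ\Omega_i)^2\rightarrow(\ZZ\Omega_i)^2\rightarrow\ZZ\Omega_i$, and $T$ defines an injective chain map $C_*(X_2)\rightarrow C_*(X_1)$. Let
\begin{equation*}
\Pi_i=H_2(X_i)\subset(\ZZ\Omega_i)^2
\end{equation*}
be the group of $2$-cycles, and let $q_i$ be the intersection form on it.

\begin{lemma}\label{cycles}
\begin{enumerate}
\item $\Pi_i$ has rank $10$, and is a direct summand of the abelian group $A_i^2$.
\item $T\Pi_2=\Pi_1\cap(A')^2$, and $\Pi_1/T\Pi_2\cong(\ZZ/3\ZZ)^5$.
\item For every prime $p$, the map $\Pi_1/p\Pi_1\rightarrow S_p^2$ is injective.
\item The forms $q_i$ are even, and $q_1(Tu,Tv)=3q_2(u,v)$ for $u,v\in\Pi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank is $10$ because $\chi(X_i)=11$. A $2$-cycle of $X_i$ projects to a $2$-cycle of $X$, which must be zero, so $\Pi_i\subset A_i^2$. It is a direct summand because it is the kernel of a map to a free abelian group. This proves (1).

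The equality in (2) holds because $T$ is an injective chain map. It shows that $\Pi_1/T\Pi_2$ embeds in $W^2$, and so is killed by $3$. After tensoring with $\ZZ_3$, the module $\ZZ\Omega_i$ splits as the sum of the trivial module and $A_i$. As $X_i$ is connected and $H_1(X_i)=0$, the sequences
\begin{equation*}
0\rightarrow\Pi_i\rightarrow A_i^2\rightarrow A_i^2\rightarrow A_i\rightarrow0
\end{equation*}
become exact. The map $T$ embeds the sequence for $i=2$ in that for $i=1$, so the cokernels form an exact sequence $0\rightarrow\Pi_1/T\Pi_2\rightarrow W^2\rightarrow W^2\rightarrow W\rightarrow0$. Counting dimensions gives (2).

For $p\neq11$, statement (3) follows from (1). For $p=11$, an element of the kernel is a mod $11$ cycle that is constant along the fibers, that is, the transfer of a mod $11$ chain of $X$. The transfer is an injective chain map, so this chain is a cycle. It vanishes because $H_2(X;\FF_{11})=0$.

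The homology ball $X$ is spin, hence so is $X_i$, and $q_i$ is even. By (1) we have $\Pi_i=H_2(X;A_i)$, and $q_i$ is the intersection form with local coefficients defined by the inner product on $A_i$. The last formula then follows from (\ref{scale}).
\end{proof}

Write the elements of $\Pi_1\subset A^2$ as $u=(u_1,u_2)$. For $j,k\in\{1,2\}$ and $g\in G$, define a bilinear form on $\Pi_1$ by
\begin{equation*}
\theta_{j,k,g}(u,v)=\langle u_j,gv_k\rangle .
\end{equation*}

\begin{lemma}\label{allforms}
The forms $\theta_{j,k,g}$ generate the group $\mathcal{F}$ of all integral bilinear forms on $\Pi_1$ that are divisible by $3$ on $T\Pi_2\times T\Pi_2$.
\end{lemma}
\begin{proof}
They belong to $\mathcal{F}$ by (\ref{scale}), and it suffices to check that they span $\mathcal{F}/p\mathcal{F}$ for each prime $p$. If $p\neq3$, this is the space of all bilinear forms on $\Pi_1/p\Pi_1$. Any such form extends to $S_p^2$ by Lemma \ref{cycles}(3), and we apply Lemma \ref{span}(1) to each of its four blocks.

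For $p=3$, tensor with $\ZZ_3$. By Lemma \ref{cycles}(2), the subspaces $\Pi_1/3\Pi_1$ and $(W')^2$ of $(A/3A)^2$ intersect in $T\Pi_2/3\Pi_1$. Choose a complement to this intersection in $(W')^2$, enlarge it to a complement of $\Pi_1/3\Pi_1$ in $(A/3A)^2$, and lift that to a complement of $\Pi_1$ in $A^2$. The resulting projection $A^2\rightarrow\Pi_1$ maps $(A')^2$ into $T\Pi_2$. Pulling back by it, we extend any element of $\mathcal{F}\otimes\ZZ_3$ to a form on $A^2$ that is divisible by $3$ on $(A')^2\times(A')^2$. Lemma \ref{span}(2) applies to each of its four blocks.
\end{proof}

These forms can be realized by finger moves, as in Wall's realization theorem \cite[Chapter 5]{Wall}. We write $\theta^t(u,v)=\theta(v,u)$.

\begin{lemma}\label{finger}
Let $\theta=\pm\theta_{j,k,g}$. A framed homotopy of the attaching circles of the $2$-handles of $X$ replaces $q_1$ by $q_1+\theta+\theta^t$, and leaves the fundamental group and the chain complexes $C_*(X_i)$ unchanged.
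\end{lemma}
\begin{proof}
Let $X^{(1)}$ be the union of the $0$- and $1$-handles. Push a finger of the $j$th attaching circle along a path in $\partial X^{(1)}$ and once through the $k$th circle, carrying the framings along. The homotopy classes of the attaching maps do not change.

Extend the cores of the new $2$-handles by the trace of this homotopy in a collar of $\partial X^{(1)}$. We obtain framed immersed discs bounded by the old framed circles, with a single double point. By choosing the path and the side from which the finger passes, we can prescribe the sign of the double point and its group element. We may thus assume that its lifts to $X_1$ are intersections between the lift of the $j$th disc labeled $gt$ and the lift of the $k$th disc labeled $t$, one for each $t\in\Omega_1$.

Represent $u$ by a chain lying over $X^{(1)}$ capped off with lifts of the discs, and represent $v$ in the same way using their framed push-offs. The intersections over $X^{(1)}$ are the same as before the move. The lifts of the double point contribute in addition
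\begin{equation*}
\pm\sum_{t\in\Omega_1}\big(u_j(gt)v_k(t)+v_j(gt)u_k(t)\big)=\theta(u,v)+\theta(v,u).\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{existgood}
There is a good marked manifold $(B,\varphi)$ with $\varphi$ surjective.
\end{prop}
\begin{proof}
By Lemma \ref{cycles}(2), there is a basis $e_1,\dots,e_5,f_1,\dots,f_5$ of $\Pi_1$ such that $T\Pi_2$ has basis $3e_1,\dots,3e_5,f_1,\dots,f_5$. A form lies in $\mathcal{F}$ exactly when its values on all pairs $(f_m,f_n)$ are divisible by $3$. Let $q$ be the symmetric form with
\begin{equation*}
q(e_m,f_n)=\delta_{mn},\qquad q(e_m,e_n)=q(f_m,f_n)=0 .
\end{equation*}
By Lemma \ref{cycles}(4), the symmetric form $q-q_1$ is even and lies in $\mathcal{F}$. Let $\theta$ be the part of its matrix above the diagonal plus half of the diagonal. Then $\theta\in\mathcal{F}$ and $q-q_1=\theta+\theta^t$. By Lemmas \ref{allforms} and \ref{finger}, we can modify $X$ so that $q_1=q$.

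Lemma \ref{cycles} applies to the new $X$ as well, so $q_2$ is isomorphic to the restriction of $q/3$ to $T\Pi_2$. In the basis $3e_m,f_n$ this has the same matrix as $q$. Both $q_1$ and $q_2$ are therefore unimodular.

Let $B=\partial X$. As $X$ has no handles of index greater than two, $\pi_1(B)$ surjects onto $\pi_1(X)$, and hence onto $G$. The covers $B_i=\partial X_i$ are connected. Since $H_1(X_i)=0$, the group $H_1(B_i)$ is the cokernel of $q_i$, which is zero.
\end{proof}

\vspace{0.5cm}
\section{Traps}\label{traps}

We know nothing about the classes of the covers just constructed, except for their Rokhlin invariants. This will not matter, because we will be able to change each class by a prescribed amount. In this section we prepare the base manifold for that purpose.

Two compact three-manifolds $R$ and $R_0$ with the same boundary are \emph{homology cobordant rel boundary} if $R\cup_{\partial}-R_0$ bounds a compact four-manifold into which both $R$ and $R_0$ include by homology isomorphisms. In that case, replacing $R$ by $R_0$ inside a closed three-manifold $M$ preserves its homology cobordism class: attach the four-manifold to $M\times[0,1]$ along $R\times\{1\}$.

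\begin{defn}
Let $(B,\varphi)$ be a marked manifold and $i\in\{1,2\}$. A \emph{trap of type $i$} is a compact connected three-dimensional submanifold $R\subset B$, together with a handlebody $R_0$ with $\partial R_0=\partial R$, such that:
\begin{itemize}
\item[(T1)] $K=\varphi(\pi_1(R))$ is the stabilizer of an element of $\Omega_i$;
\item[(T2)] $R$ and $R_0$ are homology cobordant rel boundary;
\item[(T3)] $\varphi$ maps the kernel of $\pi_1(\partial R)\rightarrow\pi_1(R_0)$ onto $K$.
\end{itemize}
\end{defn}

By (T3), the homomorphism $\varphi$ does not extend over the cobordism in (T2). The replacement of $R$ by $R_0$ can therefore be made in a cover only where $R$ lifts homeomorphically. To construct traps we use the fact that the mirror image of a homology cylinder is its inverse up to homology cobordism \cite{GL}, \cite{Lev}, and we give the cylinder and its mirror image different monodromies.

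\begin{prop}\label{existtrap}
There is a good marked manifold containing two disjoint traps, one of each type.
\end{prop}
\begin{proof}
\textit{A homology cylinder.} Let $\Sigma$ be the Poincar\'e sphere. Choose a Heegaard splitting of $\Sigma$ and a wedge of circles that is a spine of one handlebody. These circles generate $\pi_1(\Sigma)$. Removing a small ball around the vertex leaves a homology three-ball $\Sigma^{\circ}$ containing disjoint arcs $\tau_1,\dots,\tau_r$, whose exterior $E$ is a handlebody.

Write $I=[0,1]$. Identify $\partial\Sigma^{\circ}$ with $\partial(D^2\times I)$ so that $\tau_j$ joins $(p_j,0)$ to $(p_j,1)$, and frame the arcs. This identifies $\partial E$ with $\partial(F\times I)$, where $F$ is $D^2$ with small discs around the $p_j$ removed. Choose disjoint arcs $\alpha_j\subset F$ joining the $j$th inner boundary circle to the outer one, and set
\begin{equation*}
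\ell_j=\partial(\alpha_j\times I)\subset\partial E .
\end{equation*}
When based along paths in the sphere $\partial\Sigma^{\circ}$, the $\ell_j$ represent the circles of the spine, and so they generate $\pi_1(\Sigma)$.

The group $H_1(E)$ is freely generated by the meridians of the $\tau_j$, and the classes of the $\ell_j$ are the rows of the symmetric linking matrix of this framed string link. Every symmetric integer matrix is the linking matrix of a framed pure braid. Stacking such a braid on the string link changes neither the diffeomorphism type of $E$ nor the classes of the $\ell_j$ in $\pi_1(\Sigma)$. We may therefore assume that the linking matrix vanishes. This means that
\begin{equation}\label{samekernel}
H_1(\partial E)\rightarrow H_1(E)\quad\text{and}\quad H_1(\partial E)\rightarrow H_1(F\times I)\quad\text{are onto and have the same kernel.}
\end{equation}
Let $\overline{E}$ be $E$ with the opposite orientation, and with the identification of its boundary composed with the reflection of $I$. It also satisfies (\ref{samekernel}).

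\textit{Inserting the mirror image.} Take $(B,\varphi)$ from Proposition \ref{existgood}. Let $K\cong\Alt$ be the stabilizer of an element of $\Omega_i$, and fix a surjection $\pi_1(\Sigma)\rightarrow K$. As $E$ is a handlebody and $\varphi$ is onto, there is an orientation-preserving embedding $E\subset B$ on which $\varphi$ restricts to the composite
\begin{equation*}
\pi_1(E)\rightarrow\pi_1(\Sigma)\rightarrow K .
\end{equation*}
The top face $F\times\{1\}$ lies in the sphere $\partial\Sigma^{\circ}$, so $\varphi$ is trivial on a collar $V\cong F\times I$ of this face in $E$. Remove $V$ from $B$, glue in $\overline{E}$ in its place, and extend $\varphi$ by the trivial homomorphism on $\pi_1(\overline{E})$.

In each cover this replaces the eleven lifts of $V$ by copies of $\overline{E}$. By (\ref{samekernel}) and the Mayer--Vietoris sequence, such a replacement does not change the first homology. So the new marked manifold is good.

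\textit{The trap.} The submanifold $E$ has become $R=E\cup\overline{E}$, the double of $E$ along its top face, and $\varphi(\pi_1(R))=K$. Let $F'\cong F$ be the closure of the complement of the top face in $\partial E$, and let $R_0$ be the handlebody $F'\times I$. The boundary of $E\times I$ is the union of $R$ and $R_0$. Both the top face and $F'$ include into $E$ by homology isomorphisms, so $E\times I$ is a homology cobordism rel boundary between $R$ and $R_0$. This gives (T1) and (T2).

The modification changed neither the surface $\partial E=\partial R$ nor the restriction of $\varphi$ to it, so the elements $\varphi(\ell_j)$ still generate $K$. On the other hand, $\ell_j\subset\partial R$ is the double of the arc $\ell_j\cap F'$, and so it bounds a disc in $F'\times I$. This gives (T3).

Finally, the embeddings of $E$ for $i=1$ and $i=2$ can be chosen disjoint, since they are neighborhoods of graphs. We perform both modifications.
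\end{proof}

\vspace{0.5cm}
\section{Changing one cover at a time}\label{change}

The goal of this section is the following result, which is the main step in the proof of Theorem \ref{mainthm}.

\begin{prop}\label{onecover}
Let $(B,\varphi)$ be a good marked manifold with a trap $R$ of type $1$, and let $Z$ be a homology sphere with $\mu(Z)=0$. Then surgery on a framed link in an arbitrarily thin outer collar of $R$ produces a good marked manifold $(B',\varphi')$, with $\varphi'=\varphi$ away from the link, such that
\begin{equation*}
[B_1']=[B_1]+[Z],\qquad[B_2']=[B_2].
\end{equation*}
The same holds with the indices $1$ and $2$ exchanged.
\end{prop}

We need three lemmas. The first provides a convenient surgery diagram for $Z$.

A \emph{tripod} for a framed link is a simple $C_2$-tree in the sense of Habiro \cite{Hab}. It may be pictured as an embedded Y-shaped ribbon graph that meets the link exactly in its three ends. A regular neighborhood of it is a ball containing three trivial arcs of the link. The \emph{Borromean move} along the tripod replaces these arcs by their band sums with the three components of the $0$-framed Borromean rings. It has the following standard properties.
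\begin{itemize}
\item[(B1)] The move changes the link by a homotopy supported in the ball. In a homology sphere it preserves the linking matrix, including the framings.
\item[(B2)] If any one of the three arcs is deleted, the move changes the remaining arcs by an isotopy supported in the ball.
\end{itemize}

\begin{lemma}\label{diagram}
Suppose $\mu(Z)=0$. Then $Z$ is surgery on a framed link $L\subset S^3$ obtained from a split union $L_0$ of $0$-framed Hopf links $a_j\cup b_j$ by Borromean moves along finitely many disjoint tripods.
\end{lemma}
\begin{proof}
By \cite{Kap}, $Z$ is surgery on a link with even framings. The linking matrix is even and unimodular, and its signature is divisible by $16$ because $\mu(Z)=0$. The $K3$ surface has a handle decomposition without $1$- and $3$-handles \cite{GS}, so $S^3$ is surgery on even links of signature $16$ and $-16$. Adding split copies of these and one $0$-framed Hopf link, we make the form indefinite of signature zero. It is then a sum of hyperbolic planes, and after handle slides the link has the linking matrix of some $L_0$.

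By \cite{MN}, two ordered oriented links with the same linking numbers are related by a sequence of Borromean moves (also called $\Delta$-moves). By \cite[Theorem 3.17]{Hab}, the moves can be performed simultaneously along disjoint tripods.
\end{proof}

The second lemma is combinatorial. Recall that $\Alt$ is generated by an element of order two and an element of order three.

\begin{lemma}\label{color}
Let $x,y$ be generators of $\Alt$ of orders two and three, and let $O$ be a finite $\Alt$-set without fixed points. There is a coloring $c:O\rightarrow\{a,b\}$ which is not constant on $\{t,xt,yt\}$ for any $t\in O$.
\end{lemma}
\begin{proof}
Give opposite colors to the two elements of each $2$-cycle of $x$. This takes care of every $t$ moved by $x$. Suppose that $xt=t$. If $x$ also fixed $yt$ and $y^2t$, then $\{t,yt,y^2t\}$ would be an invariant set with at most three elements, on which $\Alt$ would act trivially. So there is a least $n\geq1$ such that $x$ moves $y^nt$. By induction on $n$, define $c(t)$ to be the color opposite to $c(yt)$.
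\end{proof}

The third lemma is the usual way of recognizing a homology cobordism from a surgery diagram. Levine \cite{Lev} used the same principle to show that surgery on a clasper with a loop preserves the homology cobordism class.

\begin{lemma}\label{cancel}
Let $D\cup D^*$ be a framed link in a closed three-manifold $M$. Suppose that the components of $D$ bound disjoint discs which induce their framings, and that the matrix of algebraic intersection numbers of these discs with the components of $D^*$ is square and unimodular. Then surgery on $D\cup D^*$ gives a manifold homology cobordant to $M$.
\end{lemma}
\begin{proof}
Regard the components of $D$ as dotted circles. Attach to $M\times I$ the corresponding $1$-handles, and then $2$-handles along $D^*$. The other end of this cobordism is the surgered manifold. The chain complex relative to $M$ is given by the intersection matrix, so it is acyclic. By duality, the homology relative to the other end vanishes too.
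\end{proof}

\begin{proof}[Proof of Proposition \ref{onecover}]
Let $C$ be an open outer collar of $R$, and set $U=R\cup C$ and $U_0=R_0\cup C$. Choose a ball $\beta\subset C$ containing the base point, and place in it the link $L_0$ and the tripods of Lemma \ref{diagram}. By (T1), $K=\varphi(\pi_1(U))$ is the stabilizer of some $s\in\Omega_1$. Fix generators $x,y$ of $K$ of orders two and three.

\textit{Step 1: the link in the base.} Call a tripod \emph{pure} if its ends all lie on components $a_j$, or all lie on components $b_j$, and \emph{mixed} otherwise. Number the ends of each tripod $0,1,2$. For $k=1,2$, let $g_k\in K$ be the value of $\varphi$ on the loop that runs in the tripod from end $0$ to end $k$ and closes up in $\beta$. At present all the $g_k$ are trivial.

We now move the pure tripods by an isotopy of $U_0$ fixing $L_0$. Take a meridian disc of $R_0$, extended so slightly into $C$ that it misses the link and all the tripods. Push a finger of the leg leading to end $k$ along a path in $C$ to the boundary of this disc, and slide it across the disc. The path can be chosen in any homotopy class and disjoint from the rest of the picture. Afterwards the tripod lies in $C$ again, and its $k$th loop has been multiplied in $\pi_1(C)$ by an arbitrary conjugate of the boundary of the disc or of its inverse. Such elements generate the kernel of $\pi_1(C)\rightarrow\pi_1(U_0)$. By (T3), after finitely many slides we have
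\begin{equation*}
(g_1,g_2)=(x,y)\quad\text{for every pure tripod.}
\end{equation*}
We leave the mixed tripods where they are. Let $\Lambda\subset C$ be the framed link obtained from $L_0$ by the Borromean moves along the tripods in their new positions. By construction,
\begin{equation}\label{isotopic}
\Lambda\text{ is isotopic in }U_0\text{ to the framed link }L\subset\beta .
\end{equation}

\textit{Step 2: the link in the covers.} By (B1), the components of $\Lambda$ are null-homotopic in $B$. So $\varphi$ is trivial on their meridians and longitudes, and it induces a marking $\varphi'$ of the manifold $B'$ obtained by surgery on $\Lambda$. The cover $B_i'$ is obtained from $B_i$ by surgery on the preimage of $\Lambda$.

For $t\in\Omega_1\sqcup\Omega_2$, let $\beta_t\subset B_1\sqcup B_2$ be the corresponding lift of $\beta$. It contains Hopf links $a_j^t\cup b_j^t$. The preimage of $\Lambda$ is obtained from all these Hopf links by Borromean moves along the lifts of the tripods, and we keep the names $a_j^t,b_j^t$ for its components. By (B1), it has the same linking matrix as the Hopf links. The three ends of a lift of a mixed tripod lie in a single ball $\beta_t$. The ends of a lift of a pure tripod lie in $\beta_t$, $\beta_{xt}$ and $\beta_{yt}$ for some $t$.

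The components of the preimage of $U$ correspond to the orbits of $K$. The orbit $\{s\}$ gives a component $U_s\subset B_1$ that maps diffeomorphically to $U$. It contains a copy $R_s$ of $R$ and a copy $\Lambda_s$ of $\Lambda$. On the remaining set
\begin{equation*}
O=(\Omega_1\setminus\{s\})\sqcup\Omega_2
\end{equation*}
the group $K$ has no fixed point.

\textit{Step 3: the sheets in $O$.} Color $O$ as in Lemma \ref{color}. If $c(t)=a$, put all the $a_j^t$ in $D^*$ and all the $b_j^t$ in $D$. If $c(t)=b$, do the opposite. The preimage of $\Lambda$ is then $\Lambda_s\cup D\cup D^*$.

Every lifted tripod outside $U_s$ has an end on $D^*$. Indeed, a mixed tripod has ends on both kinds of component in the same ball. A pure tripod has ends on one kind of component in the balls $\beta_t,\beta_{xt},\beta_{yt}$, among which both colors occur.

By (B2), the sublink $D$ is therefore isotopic to a sublink of the original Hopf links containing at most one component of each. The isotopy is supported in the components of the preimage of $U$ other than $U_s$. Hence $D$ is a $0$-framed unlink, and it bounds disjoint discs that miss $U_s$. The intersection numbers of these discs with $D^*$ are linking numbers, so by Step 2 they form the identity matrix, for suitable orientations.

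Let $M$ be the result of surgery on $B_1$ along $\Lambda_s$ alone. The discs lying in $B_1$ survive in $M$. Applying Lemma \ref{cancel} in $M$ and in $B_2$, we find that $B_1'$ is homology cobordant to $M$, and that $B_2'$ is homology cobordant to $B_2$.

\textit{Step 4: the sheet $s$.} Let $B_1^{\flat}$ and $M^{\flat}$ be obtained from $B_1$ and $M$ by replacing $R_s$ with $R_0$. This makes sense for $M$ because $\Lambda_s$ is disjoint from $R_s$. By (T2), these manifolds are homology cobordant to $B_1$ and $M$ respectively. Now $M^{\flat}$ is surgery on $\Lambda$ in a copy of $U_0$ inside $B_1^{\flat}$. By (\ref{isotopic}), it is also surgery on a copy of $L$ contained in a ball, so that
\begin{equation*}
M^{\flat}\cong B_1^{\flat}\#Z .
\end{equation*}
Thus $B_1'$ is homology cobordant to $B_1\#Z$. In particular $B_1'$ and $B_2'$ are homology spheres, and $(B',\varphi')$ is good. The argument treats points and blocks symmetrically, so it applies equally to a trap of type $2$.
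\end{proof}

\vspace{0.5cm}
\section{Hyperbolization and conclusion of the proof}\label{conclusion}

It remains to make the base hyperbolic without changing the classes of its covers. An ordinary homology cobordism need not lift to one, so we use the following refinement of Myers' theorem.

\begin{thm}[\cite{AKMR}, Theorem A, for the trivial group action]\label{hyperbolize}
Let $B$ be a closed connected oriented three-manifold. There are a closed hyperbolic three-manifold $B^h$, a cobordism $P$ from $B$ to $B^h$, and a homomorphism $\pi_1(P)\rightarrow\pi_1(B)$ restricting to the identity on $\pi_1(B)$, such that $P$ is a homology cobordism with coefficients in $\ZZ[\pi_1(B)]$. In particular, the cover of $P$ induced by any subgroup of finite index in $\pi_1(B)$ is a homology cobordism.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Proposition \ref{sunada} shows that (2) implies (3), and Proposition \ref{rokhlin} shows that (3) implies (1).

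Assume (1), and let $(B,\varphi)$ be the good marked manifold with two traps given by Proposition \ref{existtrap}. By (\ref{samemu}) we have $\mu(B_1)=\mu(B_2)$. If this value differs from $\mu(Y_1)$, take the connected sum of $B$ with the Poincar\'e sphere, away from the traps, and extend $\varphi$ trivially. This adds eleven Poincar\'e spheres to each cover, and so changes both Rokhlin invariants. We may therefore assume that
\begin{equation*}
Z_i=Y_i\#-B_i\quad\text{satisfies}\quad\mu(Z_i)=0\qquad\text{for }i=1,2 .
\end{equation*}
Apply Proposition \ref{onecover} to $Z_1$ and the trap of type $1$, using a collar disjoint from the other trap. The latter is still a trap in the resulting manifold, and we apply the proposition to it and to $Z_2$. We obtain a good marked manifold $(B'',\varphi'')$ with
\begin{equation*}
[B_i'']=[B_i]+[Z_i]=[Y_i]\qquad\text{for }i=1,2 .
\end{equation*}
Now apply Theorem \ref{hyperbolize} to $B''$. The marking extends over the cobordism $P$, and the two associated covers of $P$ are homology cobordisms from $B_1''$ and $B_2''$ to covers $N_1$ and $N_2$ of degree $11$ of a closed hyperbolic manifold. Thus $N_i$ is a hyperbolic homology sphere with $[N_i]=[Y_i]$. The map $T$ identifies the two complex permutation representations, so $N_1$ and $N_2$ form a Sunada pair.
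\end{proof}

\begin{proof}[Proof of Corollaries \ref{audible}, \ref{froy} and \ref{rational}]
By Theorem \ref{mainthm}, two classes come from a Sunada pair exactly when they lie in the same fiber of $\mu$. This is Corollary \ref{audible}.

Given any $Y_1$ and $Y_2$, replace $Y_2$ by $Y_2\#\Sigma(2,3,7)$ if their Rokhlin invariants differ. This does not change the rational homology cobordism class \cite{FS}, and Theorem \ref{mainthm} then gives Corollary \ref{rational}.

Finally, $h$ is additive, is invariant under rational homology cobordism, and takes the values $\pm1$ on the two orientations of the Poincar\'e sphere. Corollary \ref{froy} follows by applying Corollary \ref{rational} to connected sums of Poincar\'e spheres.
\end{proof}

\begin{remark}
The argument leaves two questions open. Proposition \ref{rokhlin} uses the Dirac operator, and we do not know whether the Hodge spectra of a hyperbolic homology sphere alone determine $\mu$. We also do not know whether every finite set of classes with the same Rokhlin invariant is represented by a single isospectral family.
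\end{remark}

\begin{thebibliography}{AKMR}

\bibitem[AKMR]{AKMR} D. Auckly, H. J. Kim, P. Melvin and D. Ruberman, \emph{Equivariant hyperbolization of $3$-manifolds via homology cobordisms}, Topology Appl. 333 (2023); arXiv:1804.03777.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I, II}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69, and 78 (1975), 405--432.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[BP1]{BP1} A. Bartel and A. Page, \emph{Torsion homology and regulators of isospectral manifolds}, J. Topol. 9 (2016), 1237--1256.

\bibitem[BP2]{BP2} A. Bartel and A. Page, \emph{Group representations in the homology of $3$-manifolds}, Comment. Math. Helv. 94 (2019), 67--88.

\bibitem[CL]{CL} D. Cooper and D. D. Long, \emph{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. 101 (2000), 143--148.

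\bibitem[CR]{CR} C. M. Campbell and E. F. Robertson, \emph{A deficiency zero presentation for $\mathrm{SL}(2,p)$}, Bull. London Math. Soc. 12 (1980), 17--20.

\bibitem[DHST]{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. 172 (2023), 2365--2432.

\bibitem[FS]{FS} R. Fintushel and R. J. Stern, \emph{A $\mu$-invariant one homology $3$-sphere that bounds an orientable rational ball}, Contemp. Math. 35 (1984), 265--268.

\bibitem[Fur]{Fur} M. Furuta, \emph{Homology cobordism group of homology $3$-spheres}, Invent. Math. 100 (1990), 339--355.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203.

\bibitem[GR]{GR} S. Garoufalidis and A. W. Reid, \emph{Constructing $1$-cusped isospectral non-isometric hyperbolic $3$-manifolds}, arXiv:1509.05309.

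\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, American Mathematical Society, 1999.

\bibitem[Hab]{Hab} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[Kap]{Kap} S. J. Kaplan, \emph{Constructing framed $4$-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979), 237--263.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Lev]{Lev} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 1 (2001), 243--270.

\bibitem[Lin]{Lin} F. Lin, \emph{Homology cobordism and the geometry of hyperbolic three-manifolds}, arXiv:2212.06910.

\bibitem[LL1]{LL} F. Lin and M. Lipnowski, \emph{The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. 35 (2022), 233--293.

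\bibitem[LL2]{LL2} F. Lin and M. Lipnowski, \emph{Closed geodesics and Fr\o yshov invariants of hyperbolic three-manifolds}, arXiv:2105.04675.

\bibitem[Man]{Man} C. Manolescu, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016), 147--176.

\bibitem[MN]{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989), 75--89.

\bibitem[MNT]{MNT} B. Mares, Y. Nozaki and M. Taniguchi, \emph{The homology cobordism group is not generated by graph homology $3$-spheres}, arXiv:2609.15415.

\bibitem[Mor]{Mor} B. Mortimer, \emph{The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. 41 (1980), 1--20.

\bibitem[Mye]{Mye} R. Myers, \emph{Homology cobordisms, link concordances, and hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 271--288.

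\bibitem[Rei]{Rei} A. W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic $2$- and $3$-manifolds}, Duke Math. J. 65 (1992), 215--228.

\bibitem[Sun]{Sun} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985), 169--186.

\bibitem[Ten]{Ten} A. Tenie, \emph{Strongly isospectral hyperbolic $3$-manifolds with nonisomorphic rational cohomology rings}, arXiv:2111.11454.

\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. 112 (1980), 21--32.

\bibitem[Wall]{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\end{thebibliography}

\end{document}
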